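\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Purely critical periodic problems]{Infinitely many periodic solutions for purely critical fractional problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $2\pi$-periodic solutions of
\[
[(-\Delta+m^2)^s-m^{2s}]u=W(x)|u|^{2^*_s-2}u\quad\text{in }\R^N,
\]
where $s\in(0,1]$, $N>2s$, $m\ge0$, $2^*_s=\frac{2N}{N-2s}$ and $W$ is positive, continuous and periodic. We prove that there are sign-changing solutions of arbitrarily large energy as soon as $W$ has one local minimum of order $\beta>\max\{1,\frac{N(N-2s)}{2s}\}$. This holds in every dimension if $m=0$ or $s=1$, and for $N<2(1+\sqrt2)s$ otherwise. No lower order perturbation, symmetry or smallness is assumed. In particular, $-\Delta u=W(x)u^5$ has infinitely many $2\pi$-periodic solutions in $\R^3$ for every positive periodic Morse function $W$. The exponent $\frac{N(N-2s)}{2s}$ is sharp for solutions of the type we find.
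\end{abstract}

\maketitle

\section{Introduction}

Elliptic equations with the critical Sobolev exponent have been a central topic in the calculus of variations since the works of Aubin \cite{Aubin} on the Yamabe problem and of Brezis and Nirenberg \cite{BN}. Compactness is lost through concentrating bubbles. The usual remedy is to use a lower order term, or the curvature, to push one min-max level below the energy of a bubble. This scheme was carried over to fractional operators in \cite{BCPS,SV}. In high dimensions a lower order term also produces infinitely many solutions \cite{DS,YYY}.

Periodic solutions of subcritical fractional equations were studied, among others, in \cite{A2,AMB,DG,Sa}. The critical case was first treated by Ambrosio \cite{A}. He found one nonconstant $2\pi$-periodic solution of
\[
[(-\Delta+m^2)^s-m^{2s}]u=W(x)|u|^{2^*_s-2}u+f(x,u)
\]
when $N\ge4s$, $W$ is flat enough at its maximum, and $f$ is a strong enough superlinear subcritical term. There it is $f$ that restores compactness. This leaves three questions: whether $f$ is needed, what happens for $N<4s$, and how many solutions there are.

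In this paper we consider the purely critical problem
\begin{equation}\label{P}
\begin{cases}
\Lm u:=[(-\Delta+m^2)^s-m^{2s}]u=W(x)|u|^{2^*_s-2}u&\text{in }\R^N,\\
u(x+2\pi e_i)=u(x)&\text{for }x\in\R^N,\ i=1,\dots,N,
\end{cases}
\end{equation}
where $s\in(0,1]$, $N>2s$ and $m\ge0$. The operator $\Lm$ multiplies the $k$-th Fourier coefficient by $(|k|^2+m^2)^s-m^{2s}$. By a solution we mean a continuous distributional solution on $\T=\R^N/2\pi\mathbb Z^N$; it automatically belongs to $H^s(\T)$ and is H\"older continuous. Since $\Lm$ annihilates constants, every nontrivial solution changes sign.

Even for $s=1$, the known methods for sign-changing solutions of purely critical equations do not apply to \eqref{P}. On a closed manifold without symmetries, Ammann and Humbert \cite{AH} obtain one solution in high dimensions when the Weyl tensor does not vanish; see also \cite{CPT}. A flat torus has no curvature to exploit, and in low dimensions the corresponding minimization problem may have no solution \cite{PV}. The constructions of infinitely many solutions in \cite{CF,dPMPP,Ding} rely on symmetries, as does the construction of positive solutions with a radial weight in \cite{WY}. Finally, a weight can destroy all solutions. On the round sphere with $W=2+x_{N+1}$, the Kazdan--Warner identity \cite{KW} excludes every nontrivial solution of the conformally invariant equation. To our knowledge, not even one nontrivial solution of $-\Delta u=Wu^5$ on the three-dimensional torus was known for a general Morse weight.

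We now state our assumptions. On the operator we require
\begin{itemize}
\item[$(H)$] $m=0$, or $s=1$, or $N<2(1+\sqrt2)s$.
\end{itemize}
On the weight we require
\begin{itemize}
\item[$(W1)$] $W\in C^0(\T)$ and $W>0$;
\item[$(W2)$] $W$ has a local minimum of order $\beta>1$ at some point $x_0$. That is, $W$ is $C^1$ near $x_0$ and
\[
\nabla W(x_0+x)=\nabla Q(x)+o(|x|^{\beta-1})\quad\text{as }x\to0,
\]
where $Q\in C^1(\R^N)$ is positively homogeneous of degree $\beta$ and positive away from $0$.
\end{itemize}
Away from $x_0$ the weight is arbitrary, and nothing is assumed at its maximum. Set
\[
\beta_*=\frac{N(N-2s)}{2s}.
\]
Our main result is the following.

\begin{thm}\label{thm1}
Assume $(H)$, $(W1)$ and $(W2)$ with $\beta>\beta_*$. Then \eqref{P} has a sequence of sign-changing solutions $u_n$ with $\int_\T W|u_n|^{2^*_s}\to\infty$. Moreover,
\begin{equation}\label{shape}
\min_\T u_n\to0\quad\text{and the sets }\{u_n>0\}\text{ shrink to }x_0.
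\end{equation}
\end{thm}

A nondegenerate minimum has order $2$, so we obtain a generic statement in low dimensions.

\begin{cor}
Assume $(H)$ and $N(N-2s)<4s$. Then \eqref{P} has infinitely many solutions for every positive Morse function $W\in C^2(\T)$.
\end{cor}

This covers $N=3$ with $\frac9{10}<s\le1$ and $N=2$ with $\frac12<s<1$, for all $m\ge0$. It also covers $N=1$ with $\frac16<s<\frac12$ if $m=0$, and with $\frac{\sqrt2-1}2<s<\frac12$ if $m>0$. Our second result shows that $\beta_*$ is the exact threshold for \eqref{shape}.

\begin{thm}\label{thm2}
Assume $(H)$, $(W1)$ and $(W2)$ with $\frac{N(N-2s)}{N+2s}<\beta<\beta_*$. Then no sequence of nontrivial solutions of \eqref{P} satisfies \eqref{shape}.
\end{thm}

We do not know whether solutions of another type always exist when $\beta\le\beta_*$, and we do not treat the case in which $(H)$ fails.

Let us describe the idea, at first formally. Put $\gamma=N-2s$ and $q=\frac{2N}{N+2s}$. Place $k$ positive bubbles, each of energy $E$, at points $x_j$ near $x_0=0$, and let $\Lambda_j$ be the integral of the nonlinearity over the $j$-th one. The right-hand side of \eqref{P} has mean zero, so the total charge $M=\sum\Lambda_j$ must be neutralized by a small negative background. This costs energy of order $M^q$. Up to positive coefficients, the total energy is
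\[
kE+M^q-\sum_{i\ne j}\frac{\Lambda_i\Lambda_j}{|x_i-x_j|^\gamma}-\sum_jQ(x_j).
\]
If the bubbles fill a ball of radius $r$, maximizing in $M$ gives $kE+r^{\beta_*}-kr^\beta$. When $\beta>\beta_*$, there is a barrier above $kE$ whose height tends to $0$ as $k\to\infty$. Our solutions are mountain passes over this barrier.

These levels lie far above the compactness threshold, where the unclassified sign-changing entire solutions could appear as bubbles. We avoid them with a dual functional, in the spirit of Clarke and Ekeland \cite{CE}, in which the negative part is eliminated by a convex minimization. A penalization keeps Palais--Smale sequences in the region of small charge. The main point is to show that it is inactive. For this we prove an energy quantization estimate which is uniform in the number of bubbles, and combine it with a Pohozaev identity.

Several ingredients come from earlier work. The attraction among many bubbles and the use of configuration spaces go back to Bahri and Coron \cite{BC}. Bubbles balanced against a background of opposite sign appear in del Pino, Musso, Pacard and Pistoia \cite{dPMPP}, and the number of bubbles is the large parameter there and in \cite{WY}. Flatness conditions like $(W2)$ are those of Li \cite{Li95}. Our blow-up analysis uses ideas from \cite{DHR,JLX,Li95}. We also use Struwe's monotonicity trick \cite{J2,Struwe} and Jeanjean's addition of a scaling variable \cite{J1}.

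The paper is organized as follows. Section 2 contains preliminaries, and Section 3 introduces the dual problem. In Section 4 we construct the min-max levels. Section 5 is devoted to the quantization estimate, and Section 6 to Palais--Smale sequences. The theorems are proved in Section 7.

\section{Preliminaries}

We write $|\cdot|_r$ for the $L^r$ norm, $\langle f,g\rangle=\int fg$ and $u_\pm=\max\{\pm u,0\}$. The notation $A\asymp B$ means $cB\le A\le CB$. We set
\[
\gamma=N-2s,\qquad p=\frac{N+2s}{N-2s},\qquad q=1+\frac1p=\frac{2N}{N+2s},\qquad q'=p+1=\frac{2N}{\gamma}.
\]
From now on $(H)$, $(W1)$ and $(W2)$ hold with $x_0=0$ and $\beta>q\gamma/2=\frac{N(N-2s)}{N+2s}$. Note that $q\gamma/2<\min\{\gamma,\beta_*\}$.

Let $G$ be the Green function of $\Lm$ on $\T$ with mean zero, and write $Gg=G*g$. Thus $\Lm Gg=g$ when $\int g=0$. By Poisson summation, $G$ is the periodization of the kernel whose symbol is $[(|\xi|^2+m^2)^s-m^{2s}]^{-1}$, smoothly cut off near $\xi=0$. For large $\xi$ this symbol equals $|\xi|^{-2s}$ if $m=0$ or $s=1$. Otherwise it differs from $|\xi|^{-2s}$ by a symbol of order $-4s$. The inequality $N<2(1+\sqrt2)s$ is equivalent to $q\gamma/2<2s$. Hence, by $(H)$, we can fix
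\[
q\gamma/2<\kappa<\min\{\gamma,\beta\}
\]
so that the following holds, after multiplying $\Lm$, $W$ and $u$ by positive constants: $W(0)=1$, the function $G$ is smooth away from $0$, and
\begin{equation}\label{G}
G(x)=|x|^{-\gamma}+G_1(x),\qquad |G_1(x)|+|x||\nabla G_1(x)|\le C|x|^{\kappa-\gamma}\quad\text{for }|x|\le1.
\end{equation}
In particular $G$ is bounded from below. We write $G_0g=|\cdot|^{-\gamma}*g$ in $\R^N$.

Put $K=W^{-1/p}$ and $\omega=1-K$. Then $\omega$ satisfies the expansion in $(W2)$ with $Q/p$ in place of $Q$. Fix $\beta'\in(0,\beta)$, with $\beta'>\beta_*$ if $\beta>\beta_*$. Then fix a ball $B=B_{r_0}$ centred at $0$, with $r_0<\frac12$, so small that for $x,y\in\overline B$
\begin{equation}\label{om}
\omega(x)\asymp|x|^\beta,\quad \omega\le\tfrac14,\quad|\nabla\omega(x)|\le C|x|^{\beta-1},\quad x\cdot\nabla\omega\ge\beta'\omega,\quad \tfrac12\le|x-y|^\gamma G(x-y)\le2.
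\end{equation}

A \emph{bubble} is a translate of $U_\mu(x)=c_*\big(\mu/(\mu^2+|x|^2)\big)^{\gamma/2}$, where $c_*$ is chosen so that $U_\mu=G_0U_\mu^p$. We also write $U_\mu(r)$ for its value at $|x|=r$. Let
\[
\sigma=\int_{\R^N}U_\mu^{p+1},\qquad E=\Big(\frac1q-\frac12\Big)\sigma=\frac sN\sigma .
\]
Direct computations give $\int U_\mu^p\asymp\mu^{\gamma/2}$, $\int_{|x|>r}U_\mu^{p+1}\le C(\mu/r)^N$, and
\begin{equation}\label{el}
\int|x-y|^{\kappa-\gamma}U_\mu^p(y)\,dy\le C(\mu+|x|)^\kappa U_\mu(x),\qquad\int(\mu+|x|)^\kappa U_\mu^{p+1}\le C\mu^\kappa .
\end{equation}
We shall use three known facts.

\begin{itemize}
\item[(F1)] \cite{Lieb,Lions} One has $\langle g,G_0g\rangle\le\sigma^{1-2/q}|g|_q^2$, and optimizing sequences are compact in $L^q$ up to translations and dilations. In particular, let $g_n\ge0$ be supported in a fixed ball, with $|g_n|_q^q=\sigma$, $\langle g_n,G_0g_n\rangle\to\sigma$ and $|g_n|_1\to0$. Then a subsequence of $g_n^q$ converges weakly to a Dirac mass.
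\item[(F2)] \cite{CLO,Li04} A function $V\in L^{p+1}(\R^N)$ with $0\le V\le CG_0V^p$ is locally bounded. A nonzero nonnegative solution $V\in L^{p+1}_{loc}$ of $V=G_0V^p$ is a bubble.
\item[(F3)] \cite{FL} Let $V$ be a bubble of scale $\mu$, let $d\nu=V^{p+1}dx$, and let $\K g=V^{-1}G_0(V^pg)$. Stereographic projection turns $\K$ into a fixed multiple of the operator with kernel $|\xi-\xi'|^{-\gamma}$ on $S^N$. Thus $\K$ is compact and self-adjoint on $L^2(\nu)$. It is bounded on $L^\infty$ and from $L^q(\nu)$ to $L^2(\nu)$, and $\K1=1$. The kernel of $1-p\K$ is spanned by the bounded functions $Z_0=\mu\partial_\mu V/V$ and $Z_i=\mu\partial_{x_i}V/V$, $1\le i\le N$.
\end{itemize}

\section{Dual problem}

Our unknown is $\rho=Wu_+^p$. It ranges over the closed convex cone
\[
\C=\{\rho\in L^q(\T):\ \rho\ge0,\ \rho=0\text{ outside }B\}.
\]
For $\rho\in\C$ we set
\[
M=M(\rho)=\int\rho,\qquad Y=Y(\rho)=\int\omega\rho^q,\qquad S=S(\rho)=M^q+Y .
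\]
Let $a=(\int_\T W)^{-1/p}$ and $f_0=a^pW$. By H\"older's inequality, $f_0$ minimizes $\int Kf^q$ among probability densities, and the minimum is $a$. Put $A=2\max f_0$ and $\mathcal F=\{f:0\le f\le A,\ \int_\T f=1\}$. We define
\begin{align}
e(\rho)&=\min_{f\in\mathcal F}\Big\{\frac{M^q}q\int Kf^q+M\langle f,G\rho\rangle-\frac{M^2}2\langle f,Gf\rangle\Big\},\label{e}\\
J(\rho)&=\frac1q\int K\rho^q-\frac12\langle\rho,G\rho\rangle+e(\rho).\nonumber
\end{align}
Both functionals are continuous on $\C$. Since $|Gf|\le C$ for $f\in\mathcal F$,
\begin{equation}\label{e0}
e(\rho)=\frac aqM^q+O(M^2).
\end{equation}

We also need inner variations. Let $X$ be a smooth vector field with compact support in $B$, with flow $\phi_\tau$ and Jacobian $j_\tau=\det D\phi_\tau$. Define $\rho_\tau$ by $\rho_\tau\circ\phi_\tau=j_\tau^{-1/q}\rho$. This is a strongly continuous group of linear isometries of $L^q$ preserving $\C$. A dot denotes the derivative along this group at $\tau=0$. Changing variables, we find
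\begin{equation}\label{dot}
\dot M=\frac1{q'}\int\rho\dive X,\qquad \dot Y=\int X\cdot\nabla\omega\,\rho^q,\qquad \frac d{d\tau}\Big|_{\tau=0}\langle\rho_\tau,G\rho_\tau\rangle=\iint G_X\,\rho(x)\rho(y),
\end{equation}
where
\[
G_X(x,y)=\frac{\dive X(x)+\dive X(y)}{q'}\,G(x-y)+(X(x)-X(y))\cdot\nabla G(x-y).
\]
We always have $|G_X|\le C\|X\|_{C^1}|x-y|^{-\gamma}$. If $X(x)=x-\bar x$ in a ball, then for $x,y$ in that ball the homogeneous part of $G$ cancels, and
\begin{equation}\label{GX}
|G_X(x,y)|\le C|x-y|^{\kappa-\gamma}.
\end{equation}

\begin{lem}\label{back}
There is $M_0>0$ such that the following hold on $\{\rho\in\C:M<M_0\}$. Here $o(1)$ refers to $M\to0$.
\begin{itemize}
\item[(i)] If $\rho\ne0$, the problem \eqref{e} is strictly convex and has a unique minimizer $f$. There is a constant $c_\rho$ such that $u_\rho=G(\rho-Mf)-c_\rho$ satisfies $Mf=W(u_\rho)_-^p$.
\item[(ii)] Let $\psi_\rho=c_\rho+MGf$ and $\psi_0=0$. Then $\psi_\rho=(a+o(1))M^{1/p}$ uniformly on $\T$. The functional $e$ is $C^1$, with $e'(\rho)=\psi_\rho$.
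\item[(iii)] The function $\tau\mapsto e(\rho_\tau)$ is $C^1$, and $\dot e=aM^{1/p}\dot M+o(M^q)\|X\|_{C^1}$.
\item[(iv)] If $\rho_n\rightharpoonup\rho$, then $e(\rho_n)\to e(\rho)$, $\dot e(\rho_n)\to\dot e(\rho)$, and $\psi_{\rho_n}\to\psi_\rho$ uniformly.
\end{itemize}
\end{lem}

\begin{proof}
On $\mathcal F$, the second variation of the first term in \eqref{e} is at least $cM^q$ times the square of the $L^2$ norm. That of the last term is at most $CM^2$ times this square. So for small $M$ the problem is uniformly convex. Since $G:L^q\to L^2$ is compact, the minimizer $f\in L^2$ depends continuously on $\rho\ne0$ for the weak topology.

Let $c_\rho$ be the multiplier of the constraint $\int f=1$. The Euler--Lagrange condition is
\[
f=\min\{W(M^{-1/p}(u_\rho)_-)^p,\,A\}.
\]
We have $|u_\rho+c_\rho|_1\le CM$ and $u_\rho+c_\rho\ge-CM$, while $M=o(M^{1/p})$. The function $t\mapsto\int\min\{Wt_+^p,A\}$ is nondecreasing, equals $1$ at $t=a$, and is strictly increasing near $a$. Therefore $M^{-1/p}c_\rho\to a$. It follows that $f\to f_0$ in $L^q$ and $f\le(1+o(1))f_0\le\frac34A$. This proves (i) and the estimate for $\psi_\rho$.

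Freeze $f$ in \eqref{e}. The resulting function of $\rho$ touches $e$ from above, and its derivative is
\[
MGf+\int f\big(K(Mf)^{1/p}+G(\rho-Mf)\big)=MGf+c_\rho=\psi_\rho .
\]
This formula also shows that $\psi_\rho$ is weakly continuous in $\rho$. A continuous function of one variable which is touched from above at every point by a differentiable function, with continuously varying slope, is $C^1$ with that slope. Applying this along segments gives (ii).

For (iii), use as a competitor for $e(\rho_\tau)$ the push-forward of the measure $f\,dx$ by $\phi_\tau$. It lies in $\mathcal F$ for small $\tau$, because $f\le\frac34A$. The slope at $\tau=0$ is
\[
M^{1/p}\dot M\int Kf^q+\frac{M^q}q\int\big(X\cdot\nabla K-(q-1)K\dive X\big)f^q+O(M^2)\|X\|_{C^1}.
\]
The last term consists of integrals of $f(x)\rho(y)$ and $f(x)f(y)$ against fixed kernels bounded by $C\|X\|_{C^1}|x-y|^{-\gamma}$, multiplied by powers of $M$ and $\dot M$. So the slope is weakly continuous in $\rho$. The second integral vanishes for $f=f_0$, by the minimality of $f_0$. This proves (iii) and (iv).
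\end{proof}

If $0<M<M_0$ and $\rho=W(u_\rho)_+^p$ on $\T$, then $\Lm u_\rho=\rho-Mf=W|u_\rho|^{p-1}u_\rho$. So $u_\rho$ solves \eqref{P}. Note that $u_\rho=G\rho-\psi_\rho$.

We penalize large values of $S$. Let $\eta>0$ and $\lambda_0\in(0,\frac1{2q}]$ be small constants, to be fixed in Section 6, with $4\eta<M_0^q$. Let $\chi\in C^1([0,\infty))$ satisfy $0\le\chi'\le1$, with $\chi=0$ on $[0,\eta]$ and $\chi'=1$ on $[2\eta,\infty)$. Set
\[
J_\lambda=J+\lambda\chi(S),\qquad 0\le\lambda\le\lambda_0 .
\]
With $\theta=\lambda\chi'(S)$ and $K_\theta=1-(1-q\theta)\omega$, we have on $\{M<M_0\}$
\begin{align}
J_\lambda'(\rho)&=K_\theta\rho^{1/p}-G\rho+\psi_\rho+q\theta M^{1/p},\label{J'}\\
\dot J_\lambda(\rho)&=-\Big(\frac1q-\theta\Big)\dot Y-\frac12\iint G_X\rho\rho+\dot e+q\theta M^{1/p}\dot M.\label{Jdot}
\end{align}

\section{Linking geometry}

In this section $\beta>\beta_*$. Let $L\ge1$ be a large constant and $k$ a large integer. Put $\delta_k=1/\log k$, define $\mu_1$ by $k\mu_1^{\gamma/2}=\delta_k$, and let $0<\mu_0<\mu_1$. Consider the triples $(x,t,\mu)$ with
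\[
x_1,\dots,x_k\in\overline B_{r_0/2},\quad|x_i-x_j|\ge3L\mu\ \ (i\neq j),\quad t\in[\tfrac12,2]^k,\quad\mu_0\le\mu\le\mu_1 .
\]
Let $\PP$ be the quotient of this compact set by the permutations of the pairs $(x_j,t_j)$. Let $\partial'\PP$ be the part where $\mu=\mu_1$, or where one of the inequalities on $x$ or $t$ is an equality. Put $\partial\PP=\partial'\PP\cup\{\mu=\mu_0\}$. We define a continuous map $h_0:\PP\to\C$ by
\[
h_0=\sum_jt_jV_j,\qquad V_j=U_\mu^p(\cdot-x_j)\,1_{B(x_j,\ell_j)},\qquad\ell_j=\min\Big\{\frac{r_0}2,\ \frac13\min_{i\ne j}|x_i-x_j|\Big\}.
\]

\begin{lem}\label{upper}
There are $L,C,c_1>0$ such that, for $k$ large and all $\lambda\in[0,\lambda_0]$ and $\mu_0$,
\[
J_\lambda(h_0)\le kE+C(k\mu^{\gamma/2})^q\ \text{ on }\PP,\qquad J_\lambda(h_0)\le kE-c_1\ \text{ on }\partial'\PP .
\]
\end{lem}

\begin{proof}
For $\rho=h_0$ we have $M\le Ck\mu^{\gamma/2}\le C$. By \eqref{e0} and $\lambda\chi(S)\le S/(2q)$,
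\[
J_\lambda(\rho)\le\frac1q\int\Big(1-\frac\omega2\Big)\rho^q-\frac12\langle\rho,G\rho\rangle+CM^q .
\]
The $V_j$ have disjoint supports, and $\ell_j\ge L\mu$. By \eqref{G}--\eqref{el}, with constants independent of $k$ and $L$,
\begin{gather*}
\int V_j^q\le\sigma,\qquad\int\omega V_j^q\ge c|x_j|^\beta,\\
\langle V_j,GV_j\rangle\ge\sigma-C(\mu/\ell_j)^N-C\mu^\kappa,\qquad\langle V_i,GV_j\rangle\ge\frac{c\mu^\gamma}{|x_i-x_j|^\gamma}\quad(i\ne j).
\end{gather*}
If $\ell_j=r_0/2$, then $(\mu/\ell_j)^N\le C\mu^\kappa$. Otherwise $(\mu/\ell_j)^N\le CL^{-2s}\mu^\gamma|x_i-x_j|^{-\gamma}$, where $x_i$ is the point nearest to $x_j$. For $L$ large this is absorbed by the interaction. Moreover $k\mu^\kappa\le(k\mu^{\gamma/2})^q$, and $\sigma(t^q/q-t^2/2)\le E-c(t-1)^2$ on $[\frac12,2]$. Hence
\[
J_\lambda(h_0)\le kE+C(k\mu^{\gamma/2})^q-c\Big[\sum_j(t_j-1)^2+\sum_j|x_j|^\beta+\sum_{i\ne j}\frac{\mu^\gamma}{|x_i-x_j|^\gamma}\Big].
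\]
Since $k\mu^{\gamma/2}\le\delta_k\to0$, it remains to bound the bracket from below on $\partial'\PP$. This is clear when an inequality on $x$ or $t$ is an equality. If $\mu=\mu_1$, define $\varrho$ by $k\varrho^{\beta+\gamma}=\delta_k^2$. Either half of the points lie outside $B_\varrho$, or half of them lie inside. In both cases the bracket is at least $ck\varrho^\beta=c\,\delta_k^2\varrho^{-\gamma}$, and this tends to $\infty$ with $k$.
\end{proof}

We now fix such a $k$ and build the barrier. Choose $z_1,\dots,z_k$ and $d>0$ so that the balls $\overline B(z_j,2d)$ are disjoint and contained in $B_1$. For small $r>0$ put $y_j=rz_j$ and
\[
\xi(x)=\min\Big\{1,\Big(\frac{\min_j|x-y_j|}{rd}-1\Big)_+\Big\},\qquad\zeta_0=\xi^{2N},\qquad\zeta_j=(1-\zeta_0)1_{B(y_j,2rd)} .
\]
Then $\zeta_0+\dots+\zeta_k=1$. Define $\Psi:\C\to\R^{(N+1)k}$ and $D:\C\to\R$ by
\[
\Psi(\rho)=\Big(\int(\zeta_j\rho)^q-\sigma,\ \int(x-y_j)(\zeta_j\rho)^q\Big)_{1\le j\le k},\qquad D(\rho)=M^q+\int\zeta_0\rho^q .
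\]

\begin{lem}\label{barrier}
Let $c_2=\min\{\frac34,a\}/q$. If $r$ is small, $\Psi(\rho)=0$ and $D(\rho)\le r^{\beta'}$, then
\[
J(\rho)\ge kE+c_2\big(D(\rho)-\tfrac12r^{\beta'}\big).
\]
\end{lem}

\begin{proof}
Suppose that this fails along a sequence $r\to0$, and write $I_0=\int\zeta_0\rho^q\le r^{\beta'}$. Since $\beta'>\beta_*$ and $2/q=1+2s/N$,
\begin{equation}\label{small}
r^{-\gamma}M^2\le r^{\beta'}r^{2s\beta'/N-\gamma}=o(r^{\beta'}).
\end{equation}
The inequality $1\le q\zeta_0+\sum_{j\ge1}\zeta_j^q$ shows that $|\rho|_q$ is bounded. By \eqref{G} and H\"older's inequality,
\[
|\langle\rho,G_1\rho\rangle|\le C\langle\rho,G_0\rho\rangle^{1-\kappa/\gamma}M^{2\kappa/\gamma}=o(r^{\beta'}),
\]
because $2\kappa/\gamma>q$. Since $1\ge\zeta_0+\sum_{j\geq1}\zeta_j^q$, \eqref{om} gives $\int K\rho^q\ge k\sigma+\frac34I_0-Cr^\beta$. Finally,
\[
\langle\rho,G_0\rho\rangle\le\sum_{j\ge1}\langle\zeta_j\rho,G_0(\zeta_j\rho)\rangle+Cr^{-\gamma}M^2+2\langle\zeta_0\rho,G_0\rho\rangle .
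\]
Together with \eqref{e0}, these estimates yield
\begin{equation}\label{low}
J(\rho)\ge kE+c_2D(\rho)+\frac12\sum_{j\ge1}\big[\sigma-\langle\zeta_j\rho,G_0(\zeta_j\rho)\rangle\big]-\langle\zeta_0\rho,G_0\rho\rangle-o(r^{\beta'}),
\end{equation}
and in fact $c_2D$ can be replaced by $\frac3{4q}I_0+\frac aqM^q$.

Each bracket is nonnegative by (F1), and $\langle\zeta_0\rho,G_0\rho\rangle\le CI_0^{1/q}\to0$. Since $J(\rho)\le kE+o(1)$, each bracket tends to $0$. The functions $r^{N/q}(\zeta_j\rho)(r\,\cdot)$ have $L^1$ norm at most $r^{-\gamma/2}M\to0$. By (F1) their $q$-th powers concentrate at a point, and this point is $z_j$ because $\Psi(\rho)=0$. Hence $\int_{\{\xi>0\}}\rho^q\to0$.

Now $\zeta_0^{1/q'}=\xi^\gamma$, and $\xi(x)^\gamma\le C\xi(y)^\gamma+Cr^{-\gamma}|x-y|^\gamma$. Therefore
\[
\langle\zeta_0\rho,G_0\rho\rangle\le C|\zeta_0^{1/q}\rho|_q\,|\zeta_0^{1/q'}\rho|_q+Cr^{-\gamma}M^2 .
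\]
By H\"older's inequality, $|\zeta_0^{1/q'}\rho|_q^q\le I_0^{1/p}\big(\int_{\{\xi>0\}}\rho^q\big)^{1-1/p}$. So the first term on the right is $o(I_0)$, and the second is $o(r^{\beta'})$ by \eqref{small}. Then \eqref{low} contradicts our assumption.
\end{proof}

Fix $r$ as in Lemma \ref{barrier}, with $c_2r^{\beta'}<c_1$. Let $\Gamma$ be the set of continuous maps $h:\PP\to\C$ equal to $h_0$ on $\partial\PP$, and set
\[
c_k(\lambda)=\inf_{h\in\Gamma}\max_\PP J_\lambda(h).
\]

\begin{prop}\label{level}
For $k$ large one can choose $\mu_0$ so that, for all $\lambda\in[0,\lambda_0]$,
\[
\max\Big\{kE,\ \max_{\partial\PP}J_\lambda(h_0)\Big\}<c_k(\lambda)\le kE+C\delta_k^q .
\]
\end{prop}

\begin{proof}
The upper bound is in Lemma \ref{upper}. For small $\mu_0$, the same lemma gives $J_\lambda(h_0)\le kE+\frac14c_2r^{\beta'}$ on $\partial\PP$. By Lemma \ref{barrier} it is enough to show that every $h\in\Gamma$ has a point where $\Psi(h)=0$ and $D(h)=r^{\beta'}$.

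Suppose that some $h$ has no such point. Let $\mathcal M$ be the manifold of unordered $k$-tuples $(x_j,t_j)\in\R^N\times\R$ with distinct $x_j$; its dimension is $(N+1)k$. The set
\[
\mathcal O=\{D(h)<r^{\beta'}\}\setminus\partial'\PP
\]
is open in $\mathcal M\times[\mu_0,\mu_1]$. By Lemmas \ref{upper} and \ref{barrier}, $\Psi(h)$ has no zero on $\partial'\PP$ with $D(h)\le r^{\beta'}$. So its zero set in $\mathcal O$ is compact, and its degree modulo $2$ on the slice $\mathcal O_\mu$ does not depend on $\mu$. This degree is $0$, since $\mathcal O_{\mu_1}$ is empty.

At $\mu=\mu_0$ we have $h=h_0$. Let $\mu_0\to0$. At a zero of $\Psi(h_0)$, each of the $k$ disjoint balls $\overline B(y_j,2rd)$ is at distance $o(1)$ from some $x_i$, hence from exactly one. Call it $x_j$. On such configurations $\Psi(h_0)$ converges uniformly to
\[
\sigma\big(t_j^q\zeta_j(x_j)^q-1,\ t_j^q\zeta_j(x_j)^q(x_j-y_j)\big)_j .
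\]
The only zero of this map is $x_j=y_j$, $t_j=1$, and it is nondegenerate. Near this zero $D(h_0)\to0$ uniformly. So the degree is $1$ when $\mu_0$ is small, independently of $h$. This is a contradiction.
\end{proof}

\section{Energy quantization}

In this section we consider sequences $\rho=\rho_n\in\C\setminus\{0\}$ and $\theta=\theta_n\in[0,\frac1{2q}]$, continuous functions $\psi=\psi_n$ and numbers $b_0=b_{0,n}$ such that
\begin{equation}\label{eq}
\begin{gathered}
K_\theta\rho^{1/p}=w_+\ \text{ in }B,\qquad w=G\rho-\psi,\\
M\to0,\qquad\psi=(1+o(1))b_0\ \text{ uniformly},\qquad b_0\asymp M^{1/p}.
\end{gathered}
\end{equation}
We omit the index $n$ and pass to subsequences when needed. No bound on $|\rho|_q$ is assumed. By (F2), each $\rho$ is bounded, so each $w$ is continuous. Note that $M=o(b_0)$.

\begin{lem}\label{loc}
If $Y\to0$, then the sets $\{w>0\}$ shrink to $0$.
\end{lem}

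\begin{proof}
Fix $\delta>0$ and let $d(x)=\operatorname{dist}(x,B_\delta)$. Then $\int_{\{d>0\}}\rho^q\le C_\delta Y\to0$. Let $z$ maximize $d^\gamma w_+$, and suppose that the maximum is positive. Then $w\le2^\gamma w(z)$ in $B(z,d(z)/2)$. Split this ball at the radius $\e w(z)^{-2/\gamma}$. Using the pointwise bound inside and H\"older's inequality outside, we get
\[
w(z)\le G\rho(z)\le\big(C\e^{2s}+o(1)\e^{-\gamma/2}\big)w(z)+CMd(z)^{-\gamma}.
\]
Taking $\e$ small gives $d^\gamma w_+\le CM$. Hence $\rho\le C_\delta M^p$ outside $B_{2\delta}$, and $G\rho\le C_\delta M<\psi$ outside $B_{3\delta}$.
\end{proof}

\begin{prop}\label{quant}
Assume \eqref{eq} and that the sets $\{w>0\}$ shrink to $0$. For large $n$ there are $l\ge1$ disjoint balls $B_j=B(x_j,r_j)$ and numbers $\mu_j$, with $x_j\to0$, $r_j^\gamma\asymp\mu_j^{\gamma/2}/b_0$ and $\mu_j/r_j\to0$, such that the following hold uniformly in $j$.
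\begin{itemize}
\item[(i)] We have $w\le2U_{\mu_j}(\cdot-x_j)$ in $B_j$, and $\mu_j^{\gamma/2}w(x_j+\mu_j\,\cdot)\to U_1$ locally uniformly. Outside $\bigcup B_j$ we have $\rho\le CM$. Moreover $\sum_j\mu_j^{\gamma/2}\asymp M$.
\item[(ii)] The potential $G(\rho1_{\T\setminus B_j})$ is at most $Cb_0$ in $B_j$ and equals $(1+o(1))b_0$ at $x_j$.
\item[(iii)] $\iint|x-y|^{\kappa-\gamma}\rho(x)\rho(y)=o(M^q)$.
\item[(iv)] $\frac sN\int K_\theta\rho^q=lE-(\frac1q-\theta)Y+o(S)$.
\end{itemize}
\end{prop}

\begin{proof}
Since everything takes place in a shrinking neighbourhood of $0$, we have $K_\theta=1+o(1)$ and $G(x-y)=(1+o(1))|x-y|^{-\gamma}$ there. Put
\[
\Pi(z,r)=\int(r+|z-y|)^{-\gamma}\rho(y)\,dy .
\]
Then $\Pi(z,r)\le CG\rho(z)$ for $z\in B$. Also $\Pi(z',\ell)\le C(r/\ell)^\gamma\Pi(z,r)$ if $\ell\le r$ and $|z-z'|\le Cr$. Finally,
\begin{equation}\label{basic}
w(z)\le C\ell^{2s}\sup_{B(z,\ell)}w_+^p+C\Pi(z,\ell).
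\end{equation}

\smallskip\noindent
\emph{Step 1: peaks.} If $w(x)>0$, define $\mu(x)$ by $U_{\mu(x)}(0)=w(x)$. We call $x$ a \emph{peak} if $\mu(x)\le1$ and $w\le w(x)$ in $B(x,\mu(x))$. The set of peaks is closed. By \eqref{basic} with a small fixed $\ell$, and since $M\to0$, we have $\mu(x)\to0$ uniformly over all peaks. We need two facts.

(A) \emph{Suppose that $\mu=\mu(x)\to0$ and that the functions $\mu^{\gamma/2}w(x+\mu\,\cdot)$ are locally bounded from above, uniformly in $n$. Then a subsequence converges locally uniformly to a bubble. If the points $x$ are peaks, the limit is $U_1$.}

Indeed, in rescaled variables the potential of the part of $\rho$ in $B_R$ is equicontinuous up to $o(1)$. The potential of the rest is bounded at the origin, and oscillates by $O(R^{-1/2})+o(1)$ in $B_{\sqrt R}$. Also $\mu^{\gamma/2}\psi\to0$. So a subsequence converges to a solution of $V=G_0V^p+c$ with $c\ge0$ and $V(0)=U_1(0)$. The integral is finite only if $c=0$, and (F2) applies.

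(B) \emph{Suppose that $r\le1$ and $w(z)/\Pi(z,r)\to\infty$. Then $B(z,r)$ contains a peak $x'$ with $w(x')\ge w(z)$ and $\mu(x')=o(r)$.}

Indeed, let $\Xi=w(z)/\Pi(z,r)$. Let $z'$ maximize $(r-|x-z|)^\gamma w(x)$ in $B(z,r)$, and put $2\ell=r-|z'-z|$. Then $w\le2^\gamma w(z')$ in $B(z',\ell)$, and $(2\ell)^\gamma w(z')\ge r^\gamma w(z)$. For $\ell'=\ell\,\Xi^{-1/(2\gamma)}$ we obtain $\Pi(z',\ell')\le C\Xi^{-1/2}w(z')$. So \eqref{basic} forces $\ell'\ge c\mu(z')$, and hence $\ell/\mu(z')\to\infty$. Now (A) applies at $z'$. For $R$ large, a maximum point of $w$ in $\overline B(z',R\mu(z'))$ is the required peak.

\smallskip\noindent
\emph{Step 2: balancing.} For a peak $x$ with $\mu=\mu(x)$, let $r(x)$ be the largest $r$ such that
\[
U_\mu(r)\ge b_0\quad\text{and}\quad w\le2U_\mu(\cdot-x)\ \text{ in }B(x,r).
\]
Clearly $r(x)\ge c\mu$. Put $b(x)=U_\mu(r(x))$.

Let $\bar x$ be a peak, $\mu=\mu(\bar x)$ and $r\le r(\bar x)$, and suppose that $\e:=\mu/r\to0$. Write $B'=B(\bar x,r)$, $b=U_\mu(r)$ and $H=G(\rho1_{\T\setminus B'})$. We claim that
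\begin{gather}
H\le Cb\ \text{ in }B',\qquad H(\bar x)=\psi(\bar x)+o(b),\label{bal}\\
\frac sN\int_{B'}K_\theta\rho^q=E-\Big(\frac1q-\theta+o(1)\Big)\int_{B'}\omega\rho^q+o(\e^\gamma).\label{en}
\end{gather}

By (A), the rescaled functions converge to $U_1$, so $\mu^{\gamma/2}\le CM$. Hence $r\to0$ and
\[
\e^\gamma\asymp\mu^{\gamma/2}b\ge\mu^{\gamma/2}b_0\ge c\mu^{q\gamma/2},\qquad\text{so that}\qquad\mu^\kappa+\e^N=o(\e^\gamma).
\]
In $B'\setminus B(\bar x,r/2)$ we have $H\le w+\psi\le Cb$. The bound in $B(\bar x,r/2)$ follows by comparing distances to points outside $B'$. In the same way, $H-\psi=(H-\psi)(\bar x)+o(b)$ at distances $O(\mu)$ from $\bar x$.

Put $\alpha=K_\theta(\bar x)^{p/(p-1)}$ and $\varkappa=(K_\theta(\bar x)/K_\theta)^p$. Then $\rho=\alpha\varkappa(w/\alpha)_+^p$ in $B'$. For a bubble $V$, with $\nu$, $\K$ and $Z_i$ as in (F3), let $v=w/(\alpha V)$ in $B'$ and $v=1$ elsewhere in $\R^N$. We choose $V$, with centre $\bar x+o(\mu)$ and scale $(1+o(1))\mu$, so that $\varphi=v-1$ is orthogonal to $Z_0,\dots,Z_N$ in $L^2(\nu)$. This is possible by Brouwer's theorem: after rescaling, these $N+1$ conditions converge locally uniformly to a system with a nondegenerate zero at $V=U_1$. The function $\varphi$ is bounded and tends to $0$ in $\nu$-measure. The equation becomes
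\begin{equation}\label{lin}
\varphi-p\K\varphi=\K\mathcal N+g,\qquad g=\K\big((\varkappa-1)v_+^p1_{B'}\big)+\frac{H-\psi}{\alpha V}1_{B'}+g_1,
\end{equation}
where $\mathcal N=v_+^p-1-p\varphi=O(\varphi^2)$. The term $g_1$ collects the contributions of $G_1$ and of the exterior of $B'$. It is bounded, and by \eqref{G} and \eqref{el},
\[
\int|g_1|\,d\nu\le C(\mu^\kappa+\e^N)=o(\e^\gamma).
\]

Let $\varpi=\mu|\bar x|^{\beta-1}$ if $N\ge2$, and $\varpi=0$ if $N=1$; in the latter case $\kappa<1$. By \eqref{om}, for $|y|<r$,
\begin{equation}\label{kap}
|\varkappa(\bar x+y)-1|\le C\varpi|y|/\mu+C|y|^\kappa,\qquad\text{so}\qquad\int_{B'}|\varkappa-1|\,d\nu\le C(\varpi+\mu^\kappa).
\end{equation}
Also $\varkappa\to1$ uniformly in $B'$. For $1<\vartheta<\min\{2,N/\gamma\}$ we have
\[
\int_{B'}(b/V)^2d\nu\le C\int_{B'}(b/V)^\vartheta d\nu\le C\e^{\gamma\vartheta}.
\]
Thus $\|g\|^2=o(\e^\gamma+\varpi)$, where $\|\cdot\|$ is the norm of $L^2(\nu)$. Moreover $\|\K\mathcal N\|\le C\|\varphi^2\|_{L^q(\nu)}=o(\|\varphi\|)$, by H\"older's inequality. By (F3) and the orthogonality conditions,
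\[
\|\varphi\|^2=o(\e^\gamma+\varpi).
\]
Testing \eqref{lin} with $Z_i$ now gives
\begin{equation}\label{test}
\frac1p\int_{B'}Z_i(\varkappa-1)\,d\nu+\frac{(H-\psi)(\bar x)}\alpha\int V^pZ_i\,dx=o(\e^\gamma+\varpi),\qquad0\le i\le N.
\end{equation}

We show that $\varpi=o(\e^\gamma)$. Otherwise $\varpi\ge c\e^\gamma$ along a subsequence. Then $\mu^\beta\le\mu^\kappa=o(\varpi)$, so $|\bar x|/\mu\to\infty$. By $(W2)$, and since $\nabla Q\ne0$ away from $0$, we may assume that $(\varkappa(\bar x+\mu y)-1)/\varpi\to\mathbf e\cdot y$ with $\mathbf e\ne0$. For $i\ge1$ we have $\int V^pZ_i\,dx=0$. By \eqref{kap} and dominated convergence, the left-hand side of \eqref{test} is then $-\varpi\big(\frac{\sigma\mathbf e_i}{p(p+1)}+o(1)\big)$. This is impossible for an index with $\mathbf e_i\ne0$.

Since $\int V^pZ_0\,dx\asymp\mu^{\gamma/2}$, the case $i=0$ of \eqref{test} completes the proof of \eqref{bal}. Testing \eqref{lin} with $1$ then gives $\int\varphi\,d\nu=o(\e^\gamma)$. Therefore
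\[
\int_{B'}K_\theta\rho^q=\alpha^2\int_{B'}\varkappa v_+^{p+1}d\nu=K_\theta(\bar x)^{1+\frac N{2s}}\sigma+o(\e^\gamma).
\]
As in \eqref{kap}, we also have $\int_{B'}\omega\rho^q=(\sigma+o(1))\omega(\bar x)+o(\e^\gamma)$. Since $\frac sN(1+\frac N{2s})=\frac1q$, we obtain \eqref{en}.

\smallskip\noindent
\emph{Step 3: $b(x)\le Cb_0$ for all peaks.} Suppose not. Choose a peak $x$ for which $b=b(x)$ is at least half of the supremum over all peaks, so that $b/b_0\to\infty$. Let $r=r(x)$ and $\mu=\mu(x)$. We have
\begin{equation}\label{Pi}
\Pi(x,r)\asymp b .
\end{equation}
If $r/\mu\to\infty$, this follows from (A) and \eqref{bal}. If $r/\mu$ is bounded, then $b\asymp w(x)$, and it follows from $\Pi\le CG\rho$ and \eqref{basic}, with $\ell$ a small multiple of $\mu$.

We claim that there is a peak $x'$, with $\mu'=\mu(x')$, such that
\begin{equation}\label{new}
|x'-x|\le Cr,\qquad w(x')/b\to\infty,\qquad(\mu')^{\gamma/2}=o(br^\gamma).
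\end{equation}

Suppose first that $r/\mu$ is bounded. The rescaled functions at $x$ are not locally bounded, since otherwise (A) would give $r/\mu\to\infty$. So there is $z$ with $|z-x|\le C\mu$ and $w(z)/b\to\infty$. By \eqref{Pi} and (B) we find $x'$, and $\mu'=o(\mu)$ gives \eqref{new}.

Suppose next that $r/\mu\to\infty$, and use the notation of Step 2. By \eqref{bal}, $H(x)=o(b)$. Since $b>b_0$, there is $z\in\partial B'$ with $w(z)=2b$. We have $b^pr^{2s}=o(b)$, so (A) and dominated convergence give $G(\rho1_{B'})(z)=(1+o(1))b$. Hence $H(z)\ge b/2$. If $w\le Cb$ held in $B(z,r/4)$, we would get
\[
H(z)\le Cb^pr^{2s}+CH(x)=o(b).
\]
So $w/b$ is unbounded in $B(z,r/4)$. By \eqref{Pi} and (B), there is a peak $x'\in B(z,r/2)$ with $w(x')/b\to\infty$ and $\mu'=o(r)$. Since $b(x')\le2b$, we have $r(x')/\mu'\to\infty$. So (A) gives $w\ge cw(x')$ in $B(x',\mu')$. This ball is therefore disjoint from $B'$, and $(\mu')^{\gamma/2}r^{-\gamma}\le CH(x)=o(b)$. This proves \eqref{new}.

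In both cases $b(x')\le2b=o(w(x'))$, so Step 2 applies at $x'$ with radius $r(x')$. By \eqref{bal}, the potential at $x'$ of the part of $\rho$ outside $B(x',r(x'))$ is $o(b)$. Hence
\[
\Pi(x',r)\le C(\mu')^{\gamma/2}r^{-\gamma}+o(b)=o(b).
\]
This contradicts \eqref{Pi}, because $|x'-x|\le Cr$.

\smallskip\noindent
\emph{Step 4: conclusion.} By Step 3 there is $c_3>0$ such that
\[
\bar r(x):=c_3\,\mu(x)^{1/2}b_0^{-1/\gamma}\le r(x)/3
\]
for every peak. Moreover $\bar r(x)/\mu(x)\to\infty$ uniformly. So Step 2 applies with radius $\bar r(x)$, uniformly over all peaks, with $b\asymp b_0$. In particular,
\begin{equation}\label{Pi2}
\Pi(x,\ell)\le C\mu(x)^{\gamma/2}\ell^{-\gamma}+Cb_0\qquad\text{for all peaks $x$ and all }\ell>0.
\end{equation}
Suppose that $B(x,\bar r(x))$ meets $B(x',\bar r(x'))$, with $\mu(x')\le\mu(x)$. Then $|x-x'|<r(x)$, so
\[
U_{\mu(x)}(0)\le w(x')\le2U_{\mu(x)}(x'-x).
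\]
Hence $\mu(x')\asymp\mu(x)$ and $|x-x'|\le C\mu(x)$.

Choose a maximal family of peaks $x_j$ for which the balls $B_j=B(x_j,\bar r(x_j))$ are disjoint, and put $\mu_j=\mu(x_j)$. The family is finite because $w$ is bounded. We claim that $w\le Cb_0$ outside $\bigcup B_j$. Suppose that $w(z)/b_0\to\infty$. Since $\Pi(z,1)\le M$, (B) shows that $B(z,1)$ contains a peak. Let $x'$ be a peak nearest to $z$, at distance $\ell$. If $\ell>0$, then $B(z,\ell)$ contains no peak, so (B) and \eqref{Pi2} give
\[
w(z)\le C\Pi(z,\ell)\le C\mu(x')^{\gamma/2}\ell^{-\gamma}+Cb_0 .
\]
Thus $\ell=o(\bar r(x'))$ in every case. By maximality, $B(x',\bar r(x'))$ meets some $B_j$, and the previous paragraph shows that $z\in B_j$. The claim follows.

Outside the balls we thus have $\rho\le Cb_0^p\le CM$. As the support of $\rho$ shrinks, this region contributes $o(M)$ to $\int\rho$ and $o(M^q)$ to $\int\rho^q$. This gives $l\ge1$ and (i), while (ii) is \eqref{bal}. Summing \eqref{en} and using $\sum_j\mu_j^{\gamma/2}b_0\asymp M^q$, we obtain (iv).

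For (iii), the sets $B_j\times B_j$ contribute at most $C\sum\mu_j^\kappa=o(M^q)$, by \eqref{el}. On the remaining pairs, $|x-y|^\kappa=o(1)$. The integral of $|x-y|^{-\gamma}\rho(x)\rho(y)$ over these pairs is at most $Cb_0M$, by (ii) and the claim.
\end{proof}

\section{Palais--Smale sequences}

In this section $\beta>\beta_*$. We fix $X(x)=\zeta(x)x$, where $\zeta\in C_c^\infty(B)$, $0\le\zeta\le1$ and $\zeta=1$ in $B_{r_0/2}$. We begin with a version of Struwe's decomposition \cite{Struwe}. Only the standard positive bubbles appear in it.

\begin{lem}\label{split}
There is $\delta_0>0$ with the following property. Let $\theta_n\to\theta$ in $[0,\frac1{2q}]$, $\psi_n\to\psi$ uniformly, and $\rho_n\rightharpoonup\rho$ in $\C$. Assume that $Y(\rho_n)\le\delta_0$ and
\[
\rho_n-K_{\theta_n}^{-p}(G\rho_n-\psi_n)_+^p\to0\quad\text{in }L^q(B).
\]
Then $K_\theta\rho^{1/p}=(G\rho-\psi)_+$ in $B$. Along a subsequence, $\rho_n^q\,dx$ converges weakly to $\rho^q\,dx+\sum_i\nu_i\delta_{z_i}$, where the sum is finite, the points $z_i\in B_{r_0/4}$ need not be distinct, and $\nu_i=\sigma K_\theta(z_i)^{N/2s}$.
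\end{lem}

\begin{proof}
The operator $G:L^q\to L^1$ is compact. So we may assume that $G\rho_n\to G\rho$, and hence $\rho_n\to\rho$, almost everywhere. This gives the equation. Put $g_n=(\rho_n-\rho)_+$. By dominated convergence, $\rho_n-\rho-g_n\to0$ in $L^q$. The operator $G_1:L^q(B)\to L^{q'}(B)$ is compact, so the Brezis--Lieb lemma \cite{BL} gives
\[
\rho_n^q-\rho^q-g_n^q\to0\ \text{ in }L^1,\qquad K_\theta g_n^{1/p}-G_0g_n\to0\ \text{ in }L^{q'}(B).
\]
Suppose that $g_n\not\to0$ in $L^q$. Splitting the integral $G_0g$ into dyadic annuli gives
\[
G_0g\le C(g^*)^{1/p}\Big(\sup_{x,\mu}\mu^{-\gamma/2}\int_{B(x,\mu)}g\Big)^{1-1/p},
\]
where $g^*$ is the maximal function. By the maximal theorem there are $x_n\to z$ and $\mu_n$ with $\mu_n^{-\gamma/2}\int_{B(x_n,\mu_n)}g_n\ge c$. Since $|g_n|_1\to0$, we have $\mu_n\to0$.

The functions $\mu_n^{N/q}g_n(x_n+\mu_n\,\cdot)$ converge weakly to some $g\ne0$ with $K_\theta(z)g^{1/p}\le G_0g$. By (F1), $|g|_q\ge c$. Hence $\omega(z)\le C\delta_0$, and $z\in B_{r_0/4}$ if $\delta_0$ is small. The rescaled equation then passes to the limit, almost everywhere in $\R^N$. By (F2), $g=K_\theta(z)^{(N+2s)/4s}V^p$ for a bubble $V$, so $|g|_q^q=\sigma K_\theta(z)^{N/2s}$.

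Subtract this profile from $g_n$ and take the positive part. By the Brezis--Lieb lemma in the rescaled variables, the new sequence satisfies the same approximate equation, and $|g_n|_q^q$ drops by $|g|_q^q+o(1)$. After finitely many steps the remainder tends to $0$.
\end{proof}

We call $(\rho_n)\subset\C$ a \emph{Palais--Smale sequence} for $J_\lambda$ at level $c$ if $S(\rho_n)\le4\eta$, $J_\lambda(\rho_n)\to c$, $\dot J_\lambda(\rho_n)\to0$, and
\begin{equation}\label{PS}
\langle J_\lambda'(\rho_n),g-\rho_n\rangle\ge-o(1)\quad\text{uniformly for }g\in\C,\ |g-\rho_n|_q\le1 .
\end{equation}

\begin{prop}\label{gap}
One can fix $\lambda_0$ and $\eta$, and find $c_0>0$, so that the following holds. Let $\lambda\in[0,\lambda_0]$, and let $(\rho_n)$ be a Palais--Smale sequence for $J_\lambda$ at level $c$. Along a subsequence, $\rho_n\rightharpoonup\rho$ and $S(\rho_n)\to S_\infty$, where $S(\rho)\le S_\infty\le CM(\rho)^q$. With $\theta=\lambda\chi'(S_\infty)$,
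\begin{equation}\label{lim}
K_\theta\rho^{1/p}=\big(G\rho-\psi_\rho-q\theta M^{1/p}\big)_+\quad\text{in }B.
\end{equation}
Moreover, there is an integer $j$ such that
\begin{equation}\label{window}
jE+c_0S_\infty\le c\le jE+CS_\infty<jE+\tfrac12E .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{PS}, $\langle J_\lambda'(\rho_n),\rho_n\rangle=o(1+|\rho_n|_q)$. On $\{S\le4\eta\}$ we have
\[
J_\lambda(\rho)-\tfrac12\langle J_\lambda'(\rho),\rho\rangle=\tfrac sN\int K\rho^q+O(1).
\]
So $(\rho_n)$ is bounded. We may assume that $\rho_n\rightharpoonup\rho$, $S(\rho_n)\to S_\infty$ and $Y(\rho_n)\to Y_\infty$. Then $S_\infty=M^q+Y_\infty$, where $M=M(\rho)$.

Let $\theta_n=\lambda\chi'(S(\rho_n))$ and $\psi_n=\psi_{\rho_n}+q\theta_nM(\rho_n)^{1/p}$. By Lemma \ref{back}, $\psi_n\to\psi=\psi_\rho+q\theta M^{1/p}$ uniformly. Put $\hat\rho_n=K_{\theta_n}^{-p}(G\rho_n-\psi_n)_+^p1_B$. Use \eqref{J'} and \eqref{PS} with $g$ on the segment from $\rho_n$ to $\hat\rho_n$. We get
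\[
\int K_{\theta_n}(\rho_n^{1/p}-\hat\rho_n^{1/p})(\rho_n-\hat\rho_n)\le o(1),
\]
so $\rho_n-\hat\rho_n\to0$ in $L^q$. If $4\eta\le\delta_0$, Lemma \ref{split} applies. It gives \eqref{lim} and
\[
Y_\infty=Y(\rho)+\sum_i\nu_i\omega(z_i).
\]

In the rest of the proof, $o(\cdot)$ refers to $S_\infty\to0$. The estimates are uniform in $\lambda$ and $\eta$, since we only use $0\le\theta\le\lambda_0$ and $0\le\chi(S_\infty)\le S_\infty$. If $\rho\ne0$, Lemma \ref{loc} and Proposition \ref{quant} apply to $\rho$, with $b_0=(a+q\theta)M^{1/p}$. If $\rho=0$, conclusions (iii) and (iv) are trivial with $l=0$.

For small $\eta$, the function $\rho$ is supported in $B_{r_0/4}$, and $\rho_n\to0$ in $L^q(B\setminus B_{r_0/4})$. By \eqref{GX}, $G_X$ is the kernel of a compact operator from $L^q(B_{r_0/2})$ to $L^{q'}(B_{r_0/2})$. So $\iint G_X\rho_n\rho_n\to\iint G_X\rho\rho$, and this is $o(M^q)$ by Proposition \ref{quant}(iii). Also $\dot M=\frac\gamma2M$. We pass to the limit in $\dot J_\lambda(\rho_n)\to0$, using \eqref{Jdot}, \eqref{om} and Lemma \ref{back}, and obtain
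\begin{equation}\label{vir}
\Big(\frac1q-\theta\Big)\beta'Y_\infty\le\frac\gamma2\big(a+q\theta+o(1)\big)M^q .
\end{equation}
In particular $S_\infty\le CM^q$.

Next, $\langle J_\lambda'(\rho_n),\rho_n\rangle\to0$ and $\frac1qK=\frac1qK_\theta-\theta\omega$ give
\[
c=\frac sN\lim_n\int K_\theta\rho_n^q-\theta Y_\infty-\frac12\langle\rho,\psi\rangle+e(\rho)+\lambda\chi(S_\infty).
\]
Since $\omega(z_i)\le CS_\infty$, each atom satisfies
\[
\frac sN\nu_iK_\theta(z_i)=E-\Big(\frac1q-\theta+o(1)\Big)\nu_i\omega(z_i).
\]
Let $j$ be the sum of $l$ and the number of atoms. By Proposition \ref{quant}(iv) and \eqref{e0},
\[
c=jE+\Big(\frac aq-\frac{a+q\theta}2\Big)M^q-\frac1qY_\infty+\lambda\chi(S_\infty)+o(S_\infty).
\]
This gives $c\le jE+CS_\infty$. By \eqref{vir} it also gives $c-jE\ge(\Theta(\theta)-o(1))M^q$, where
\[
\Theta(\theta)=\frac aq-\frac{a+q\theta}2\Big(1+\frac\gamma{\beta'(1-q\theta)}\Big),\qquad\Theta(0)=\frac a2\Big(\frac{2s}N-\frac\gamma{\beta'}\Big).
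\]
We have $\Theta(0)>0$ precisely because $\beta'>\beta_*$. Fix $\lambda_0$ so that $\Theta\ge\Theta(0)/2$ on $[0,\lambda_0]$, and then fix $\eta$ small. This proves \eqref{window}.
\end{proof}

\begin{prop}\label{mono}
For every large $k$ there are $\lambda\in(0,\lambda_0)$ and a Palais--Smale sequence for $J_\lambda$ at level $c_k(\lambda)$.
\end{prop}

\begin{proof}
The function $c_k$ is nondecreasing, and by Proposition \ref{level} its oscillation on $[0,\lambda_0]$ is at most $C\delta_k^q$. So for $k$ large there is $\lambda\in(0,\lambda_0)$ at which $c_k$ is differentiable and $c_k'(\lambda)\le\eta/4$. Put $c=c_k(\lambda)$. Take $\lambda_n\downarrow\lambda$ and $h_n\in\Gamma$ with
\[
\max J_{\lambda_n}(h_n)\le c_k(\lambda_n)+\tfrac\eta4(\lambda_n-\lambda).
\]
Then $\max J_\lambda(h_n)\to c$. At a point where $J_\lambda(h_n)\ge c-\frac\eta4(\lambda_n-\lambda)$, subtracting the two inequalities gives $\chi(S(h_n))\le\eta$ for $n$ large. Hence
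\begin{equation}\label{top}
J_\lambda(h_n)\ge c-\tfrac\eta4(\lambda_n-\lambda)\quad\Longrightarrow\quad S(h_n)\le3\eta .
\end{equation}

On the closed convex set $\R\times\C$ consider $\tilde J(\tau,\rho)=J_\lambda(\rho_\tau)$ and $\tilde S(\tau,\rho)=S(\rho_\tau)$. Where $\tilde S\le4\eta$, their directional derivatives are continuous, by Lemma \ref{back}. The derivative of $\tilde S$ is bounded there, by H\"older's inequality and $|X\cdot\nabla\omega|\le C\omega$.

Suppose that there is no Palais--Smale sequence at level $c$. Recall that $\rho\mapsto\rho_\tau$ is a linear isometry of $\C$. So there is $\e>0$ with the following property. At each point $z$ of $\{|\tilde J-c|\le\e,\ \tilde S\le4\eta\}$, the derivative of $\tilde J$ is less than $-\e$ in some direction $z'-z$, with $z'\in\R\times\C$ and $\|z'-z\|\le1$. We may assume that $c-\e>\max_{\partial\PP}J_\lambda(h_0)$.

A partition of unity and a cut-off give a semiflow on $\R\times\C$ of bounded speed, as in the deformation lemma on convex sets \cite[Chapter II]{Struwe}. It does not increase $\tilde J$, and it fixes the points with $|\tilde J-c|\ge\e$. It decreases $\tilde J$ at rate at least $\e/2$ on $\{|\tilde J-c|\le\e/2,\ \tilde S\le\frac72\eta\}$. In a fixed short time it therefore lowers $\tilde J$ by a fixed positive amount at every point with $|\tilde J-c|\le\e/4$ and $\tilde S\le3\eta$.

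Apply this deformation to $(0,h_n)$, and compose with $(\tau,\rho)\mapsto\rho_\tau$. By \eqref{top}, for large $n$ we obtain an element of $\Gamma$ on which $J_\lambda<c$. This is a contradiction.
\end{proof}

\section{Periodic solutions}

We first record a Pohozaev identity.

\begin{lem}\label{poh}
Let $0<M(\rho)<M_0$. Suppose that $\rho=W(u_\rho)_+^p$ on $\T$ and that $\rho$ has compact support in $B$. Then $\dot J(\rho)=0$ for every smooth vector field $X$ with compact support in $B$.
\end{lem}

\begin{proof}
The function $u=u_\rho$ is bounded, $u=G(W|u|^{p-1}u)-c_\rho$, and $W\in C^1(B)$. Convolution with $G$ improves local H\"older regularity by any amount less than $2s$. After finitely many steps we get $u\in C^1(B)$. Hence $\rho\in C_c^1(B)$, and $\tau\mapsto\rho_\tau$ is differentiable in $L^q$. Its derivative at $0$ vanishes where $\rho=0$, while $J'(\rho)=u_-$ in $B$ vanishes where $\rho>0$.
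\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $k$ be large, and apply Proposition \ref{gap} to the sequence given by Proposition \ref{mono}. Its level lies in $(kE,kE+C\delta_k^q]$. So $j=k$ in \eqref{window}, and
\[
0<S_\infty\le C\delta_k^q .
\]
Since $S_\infty\le CM(\rho)^q$, the limit $\rho$ is not zero. For large $k$ we have $S_\infty<\eta$, so $\theta=0$. Then \eqref{lim} reads $\rho=W(u_\rho)_+^p$ in $B$.

As $k\to\infty$ we have $S(\rho)\to0$. By Lemma \ref{loc}, the sets $\{u_\rho>0\}$ shrink to $0$. So $\rho=W(u_\rho)_+^p$ on all of $\T$, and $u_\rho$ is a nontrivial solution of \eqref{P}. Moreover $u_\rho\ge-CM^{1/p}$, which gives \eqref{shape}.

It remains to show that the energy tends to infinity. Apply Proposition \ref{quant} to these solutions. Each ball carries a fixed amount of energy, so it suffices to prove that $l\to\infty$. Suppose that $l$ is bounded along a subsequence. Let $\mu_1$ now denote the largest of the $\mu_j$, and let $B(x_1,r_1)$ be the corresponding ball. Then $\mu_1^{\gamma/2}\asymp M$, so
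\[
r_1^\gamma\asymp M^{1-1/p},\qquad M^2r_1^{-\gamma}\asymp M^q\asymp r_1^{\beta_*}.
\]
Since $|x_1|^\beta\le CY\le CM^q$, we have $|x_1|+r_1\le Cr_1^{\beta_*/\beta}$.

Let $C_1$ be a large constant. At distance at least $C_1r_1$ from all the $x_j$, Proposition \ref{quant}(i) gives
\[
G\rho\le CM(C_1r_1)^{-\gamma}+CM<b_0/2,
\]
so $\rho=0$ there. We may assume that each ratio $|x_j-x_1|/r_1$ is bounded or tends to $\infty$. Then $\rho=\rho'+\rho''$, where $\rho'$ is supported in $B(x_1,C_2r_1)$ and $\rho''$ vanishes in $B(x_1,Rr_1)$, with $R\to\infty$. Also $\int\rho'\ge cM$.

Choose $X$ equal to $x-x_1$ in $B(x_1,2C_2r_1)$, supported in $B(x_1,3C_2r_1)$, with $\|X\|_{C^1}\le C$. By \eqref{GX} and Proposition \ref{quant}(iii),
\[
\Big|\iint G_X\rho\rho\Big|\le o(M^q)+CM^2(Rr_1)^{-\gamma}=o(M^q).
\]
Since $\int\rho^q$ is bounded and $\beta>\beta_*$,
\[
|\dot Y|\le Cr_1\,r_1^{(\beta-1)\beta_*/\beta}=o(r_1^{\beta_*})=o(M^q).
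\]
On the other hand, Lemma \ref{back}(iii) gives $\dot e=\frac\gamma2aM^{1/p}\int\rho'+o(M^q)\ge cM^q$. By \eqref{Jdot}, $\dot J(\rho)>0$. This contradicts Lemma \ref{poh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $u=u_n$ are nontrivial solutions satisfying \eqref{shape}. Put $\rho=Wu_+^p\in\C$, $F=Wu_-^p$ and $\upsilon=\max u_-\to0$. Then $\int F=M>0$ and $u=G(\rho-F)-c$ for a constant $c$. Also $M+|GF|_\infty\le C\upsilon^p$.

Since $G\rho\ge-CM$, we have $u_-\le c+C\upsilon^p$ on $\T$. Outside any fixed neighbourhood of $0$ we have $u=-c+O(\upsilon^p)$. It follows that $c=(1+o(1))\upsilon$ and $M=(1+o(1))c^p\int W$. Hence $F\le(1+o(1))Mf_0$. So $F/M$ belongs to $\mathcal F$ and satisfies the Euler--Lagrange condition of the convex problem \eqref{e}. Therefore $u=u_\rho$, and Proposition \ref{quant} applies with $\theta=0$.

Use Lemma \ref{poh} with $X=x$ in $B_{r_0/2}$. By \eqref{Jdot}, \eqref{om}, Lemma \ref{back} and Proposition \ref{quant}(iii), we get $Y\le CM^q$. Let $\varrho=\max_j|x_j|\to0$. Then
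\[
\varrho^\beta\le CY\le CM^q .
\]

The part of $\rho$ outside the balls has potential $O(M)=o(b_0)$. So Proposition \ref{quant}(ii) forces $l\ge2$. Since the balls are disjoint, they all lie in $B_{3\varrho}$. Choose $j$ with $\mu_j$ smallest. The other balls carry charge at least $cM$, so (ii) gives $cM\varrho^{-\gamma}\le Cb_0$. That is, $M^q\le C\varrho^{\beta_*}$. Thus $0<\varrho^\beta\le C\varrho^{\beta_*}$ with $\varrho\to0$, which is impossible for $\beta<\beta_*$.
\end{proof}

\end{document}
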